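# A Short Proof of the Accuracy-Memory Tradeoff in Belief Propagation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jain, Koehler, Liu and Mossel (2019) showed that message passing with $L$ symbols on the $d$-ary tree misses the Kesten-Stigum threshold by an amount polynomial in $1/L$. We give a short proof of their theorem. It rests on a distance between distributions that shrinks by a fixed factor at every vertex, and it needs no central limit theorem, optimal transport or linearization of Belief Propagation. The proof allows a different rule at every vertex and shows that the gap has order exactly $L^{-2}$.

## 1 Introduction

Belief Propagation (BP) passes real numbers along the edges of a tree. Evans, Kenyon, Peres and Schulman [EKPS00] conjectured that no finite alphabet can replace these numbers without moving the reconstruction threshold. Jain, Koehler, Liu and Mossel [JKLM19] proved a quantitative form of the conjecture (Theorem 1). We reprove it by a one-step contraction argument and determine the exponent (Theorem 2).

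**Belief Propagation with limited memory:** Mossel [Mos98] treated one-bit algorithms that apply the same antisymmetric rule everywhere. For general alphabets, the only proof we know is that of [JKLM19]. It linearizes the BP recursion in Wasserstein distance, bounds second and fourth moments, and applies a quantitative central limit theorem across many levels. The posterior mean of a near-optimal algorithm is then nearly Gaussian, which is impossible for a variable with few values.

Section 2.1 of that paper also proves non-reconstruction beyond the Kesten-Stigum threshold in a few lines, using mixing and tensorization inequalities for the symmetrized KL divergence. As its authors explain, that argument does not directly detect a memory limit, since even a one-bit function can preserve almost all of the divergence.

**Comparison of channels:** Our tool is Blackwell's comparison theorem [Bla51]. Channel comparisons have been applied to broadcasting in [EKPS00] and by Gu, Roozbehani and Polyanskiy [GRP20]. The idea of measuring a pair of distributions by the shift of a noise variable needed to simulate it comes from Dong, Roth and Su [DRS22]; see [AD22] for log-concave noise. The fact that quantization replaces a score by its conditional expectation is used for communication lower bounds in [BHÖ20].

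**Our results:** We show that the short mixing-and-tensorization argument does prove the conjecture once the divergence is replaced by a suitable distance. As in [JKLM19], the loss comes from the difference between a Gaussian and a variable with $L$ values. Here the nearly Gaussian variable is a fixed reference, so we never have to show that the algorithm approaches it.

### 1.1 The broadcast model

Fix $d\ge2$ and consider the $d$-ary tree of depth $n$ with root $\rho$. The root receives a uniform label $X_\rho\in\{\pm1\}$. Every other vertex copies the label of its parent, independently making an error with probability $\varepsilon<1/2$. Put
$$\theta:=1-2\varepsilon,\qquad \varepsilon_c:=\tfrac12\big(1-d^{-1/2}\big).$$
The leaves retain information about $X_\rho$ as $n\to\infty$ exactly when $d\theta^2>1$, that is, when $\varepsilon<\varepsilon_c$ [KS66, BRZ95]. Our proof does not use this fact.

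### 1.2 Message passing with a finite alphabet

Let $\Sigma$ be an alphabet of size $L\ge2$. Each leaf $v$ computes a message $Y_v\in\Sigma$ from $X_v$. Each internal vertex $u$ computes $Y_u\in\Sigma$ from the messages of its children. The rules may use independent randomness, and may depend on the vertex, on $n$ and on $\varepsilon$.

Write $P_u^\pm$ for the law of $Y_u$ given $X_u=\pm1$. The best guess of $X_\rho$ from $Y_\rho$ is correct with probability $\frac12+\frac12\mathrm{TV}(P_\rho^+,P_\rho^-)$. Let $\varepsilon(L)$ be the supremum of those $\varepsilon\in[0,1/2)$ for which some choice of rules keeps this total variation distance bounded away from zero as $n\to\infty$. Forwarding one leaf succeeds at $\varepsilon=0$, so $\varepsilon(L)\ge0$.

### 1.3 The cost of bounded memory

**Theorem 1 ([JKLM19]).** *For every $d\ge2$ there are $c_d,C_d>0$ such that, for all $L\ge2$,*
$$L^{-C_d}\le\varepsilon_c-\varepsilon(L)\le L^{-c_d}.$$

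The original argument is written out for $d=2$ and for rules that are constant on each level. It gives bounds of order $L^{-13}$ and $L^{-1/2}$. We prove the following.

**Theorem 2.** *For every $d\ge2$ there are $0<a_d\le1\le A_d$ such that, for all $L\ge2$,*
$$a_dL^{-2}\le\varepsilon_c-\varepsilon(L)\le A_dL^{-2}.$$
*The upper bound is achieved by rules that are constant on each level.*

Theorem 1 follows with $C_d=2+\log_2(1/a_d)$ and $c_d=2/(1+\log_2A_d)$. For the upper bound, note that the gap $x=\varepsilon_c-\varepsilon(L)$ is at most $1/2$, so $x^{1+\log_2A_d}\le x/A_d\le L^{-2}$. We neither use nor reprove the Gaussian approximation for BP that [JKLM19] obtain as a by-product.

**Organization:** Section 2 derives the lower bound in Theorem 2 from three lemmas, which are proved in Appendix A. Appendix B proves the upper bound.

## 2 Impossibility of bounded-memory reconstruction near criticality

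We construct a distance $D$ that is multiplied by at most $\theta$ along an edge, and by at most some $\kappa<\sqrt d$ when $d$ messages are combined. There are two ideas.

**Simulating messages from shifted noise:** We realize the two conditional laws of a message as the outputs of one channel on the inputs $Z$ and $Z+\mu$, where $Z$ is a fixed noise variable. As the shift moves from $0$ to $\mu$, the scores (logarithmic derivatives) of independent messages add exactly. This reduces the problem to an inequality for sums of independent variables.

**Giving the reference score heavier tails:** Quantizing a Gaussian score to $L$ values loses order $L^{-2}$ in the bulk, but it may lose almost nothing in the far tails. We therefore mix in a Laplace component whose weight is a small multiple of $L^{-2}$. This creates room in the tails, and the quantization loss pays for it in the bulk.

**Preliminaries:** For an integrable random variable $W$, let $\pi_W(k):=\mathbb E(W-k)_+$. For mean-zero variables, write $W\preceq W'$ if $\pi_W(k)\le\pi_{W'}(k)$ for all real $k$. This is the usual convex order. We use three facts about mean-zero variables:

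- $\mathbb E[W\mid Y]\preceq W$, by Jensen's inequality.
- If $U$ is independent of $W$, then $\pi_{W+U}(k)=\mathbb E\,\pi_W(k-U)$. Hence $\preceq$ is preserved under independent sums.
- $\pi_{-W}(-k)=\pi_W(k)+k$. Hence $\preceq$ is preserved under negation.

Let $\varphi$ be the standard Gaussian density. For $\eta\in(0,1/10]$, put $\kappa:=\sqrt d-\eta$ and let $R$ have density
$$(1-\eta)\varphi(x)+\tfrac\eta2e^{-|x|}.$$

**Sums of quantized variables:** The size of the alphabet enters only through the next lemma.

**Lemma 3.** *There is $b_d\in(0,1/10]$ such that the following holds with $\eta=b_d/L^2$. If $S_1,\dots,S_d\preceq R$ are independent and each takes at most $L$ values, then*
$$S_1+\dots+S_d\preceq\kappa R.$$

Fix this value of $\eta$ for the rest of the section.

**The distance:** Define the continuous decreasing function $q:(0,1)\to\mathbb R$ by $\Pr(R>q(p))=p$. Applied to a uniform variable, $q$ produces a copy of $R$. Set
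$$J(p):=\int_0^pq(s)\,ds=p\,q(p)+\pi_R(q(p)),\qquad \Psi(p):=\int_{1/2}^p\frac{ds}{J(s)}.\tag{1}$$
The function $J$ is concave, and $J(p)=J(1-p)$ because $R$ is symmetric. Moreover,
$$\tfrac12p(1-p)\le J(p)\le p\log(e/p)\le1.\tag{2}$$
The first inequality follows from concavity and $J(1/2)=\mathbb ER_+\ge1/4$. The second follows from $\Pr(R>x)\le e^{-x}$, which gives $q(s)\le\log(1/s)$.

By (2) and symmetry, $\Psi$ is an increasing bijection from $(0,1)$ to $\mathbb R$, with $\Psi(1-p)=-\Psi(p)$. For distributions $P,Q$ on a finite set $\Omega$, write $Pg$ for the mean of $g$ under $P$, and define
$$D(P,Q):=\sup_{g:\Omega\to(0,1)}\big[\Psi(Qg)-\Psi(Pg)\big]\in[0,\infty].$$

Replacing $g$ by $1-g$ shows that $D$ is symmetric. Since $\Psi'\ge1$, we have $\mathrm{TV}\le D$. Passing $P$ and $Q$ through the same channel cannot increase $D$, because a test $g$ of the output pulls back to a test of the input.

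**Lemma 4 (mixing).** *Let $0<\varepsilon<1/2$, $P'=(1-\varepsilon)P+\varepsilon Q$ and $Q'=\varepsilon P+(1-\varepsilon)Q$. Then*
$$D(P',Q')\le\min\{\theta D(P,Q),\ 4\log(1/\varepsilon)\}.$$

**Lemma 5 (tensorization).** *For distributions $P_i,Q_i$ on an alphabet $\Sigma$ of size $L$,*
$$D(P_1\otimes\dots\otimes P_d,\ Q_1\otimes\dots\otimes Q_d)\le\kappa\max_iD(P_i,Q_i).$$

**Proof of the lower bound in Theorem 2.** Let $\varepsilon>0$ and fix any rules. Let $D_h$ be the maximum of $D(P_u^+,P_u^-)$ over the vertices $u$ at height $h$ above the leaves.

Given $X_u=\pm1$, the messages of the children $v$ of $u$ are independent, with laws $(1-\varepsilon)P_v^\pm+\varepsilon P_v^\mp$. The message $Y_u$ is obtained by passing them through a channel. Lemmas 4 and 5 therefore give
$$D_1\le4\kappa\log(1/\varepsilon),\qquad D_{h+1}\le\kappa\theta D_h.$$
Consequently
$$\mathrm{TV}(P_\rho^+,P_\rho^-)\le4\kappa\log(1/\varepsilon)\,(\kappa\theta)^{n-1}.$$
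Reconstruction thus requires $\theta\ge1/\kappa$, and so
$$\varepsilon_c-\varepsilon(L)\ge\frac12\Big(\frac1\kappa-\frac1{\sqrt d}\Big)\ge\frac{\eta}{2d}=\frac{b_d}{2dL^2}.\qquad\blacksquare$$

## Appendix A. Proofs for the impossibility result

### A.1 Proof of Lemma 3

Put $S=\sum_iS_i$. The variables $-S_i$ satisfy the same hypotheses, so it suffices to prove $\pi_S(k)\le\pi_{\kappa R}(k)$ for $k\ge0$. Take independent copies $R_1,\dots,R_d$ of $R$, independent of the $S_i$, and put $T=\sum_iR_i$. Then $S\preceq T$.

For now let $\eta\in(0,1/10]$ be arbitrary. The constants $C,k_0,\gamma$ below depend only on $d$.

*The tails.* Let $G$ be standard Gaussian. Condition on which of the $R_i$ come from the Laplace component. With probability $(1-\eta)^d\le1-\eta$ none does, and then $T$ has the law of $\sqrt d\,G$.

The other cases have total probability at most $d\eta$. For them we use $x_+\le e^{0.9x}$, and the fact that both components have moment generating function at most $6$ at the point $0.9$. This gives
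$$\pi_T(k)\le(1-\eta)\,\pi_{\sqrt dG}(k)+\eta\,d\,6^de^{-0.9k}.$$
Since $\kappa\ge5/4$, we also have
$$\pi_{\kappa R}(k)=(1-\eta)\,\pi_{\kappa G}(k)+\tfrac{\eta\kappa}2e^{-k/\kappa}\ge(1-\eta)\,\pi_{\kappa G}(k)+\tfrac\eta2e^{-0.8k}.$$
Finally, $\partial_s\pi_{sG}(k)=\mathbb E[G\,\mathbf 1\{G>k/s\}]=\varphi(k/s)$, so
$$\pi_{\sqrt dG}(k)-\pi_{\kappa G}(k)\le\eta\,\varphi(k/\sqrt d)\le\eta\,e^de^{-0.9k}.$$
With $C=d\,6^d+e^d$, these three bounds yield
$$\pi_T(k)-\pi_{\kappa R}(k)\le\eta\big(Ce^{-0.9k}-\tfrac12e^{-0.8k}\big).\tag{3}$$
The right side is nonpositive for $k\ge k_0:=10\log(2C)$, which settles that range.

*The bulk.* Let $0\le k\le k_0$ and $\Delta:=\pi_R-\pi_{S_1}\ge0$. The values of $S_1$ cut $[0,1]$ into at most $2L$ intervals. Inside each of them $\pi_{S_1}$ is affine, so $\Delta''$ equals the density of $R$, which is at least $0.9\,\varphi(1)>1/5$.

If such an interval has midpoint $m$ and length $\ell$, then
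$$\Delta(m+x)+\Delta(m-x)\ge2\Delta(m)+x^2/5\ge x^2/5\qquad(0\le x\le\ell/2).$$
So the integral of $\Delta$ over the interval is at least $\ell^3/120$. The lengths sum to $1$, so their cubes sum to at least $(2L)^{-2}$. Hence
$$\int_0^1\Delta(x)\,dx\ge\frac1{480L^2}.$$

The density of $U=R_2+\dots+R_d$ is at least $0.9^{d-1}$ times the $N(0,d-1)$ density. It is therefore at least some $\gamma>0$ on $[-1,k_0]$. Using $S\preceq S_1+U$ and then (3), we get
$$\pi_S(k)\le\pi_{S_1+U}(k)=\pi_T(k)-\mathbb E\,\Delta(k-U)\le\pi_{\kappa R}(k)+C\eta-\frac\gamma{480L^2}.$$
The lemma follows with $b_d=\min\{1/10,\ \gamma/(480C)\}$. $\blacksquare$

### A.2 Proof of Lemma 4

Fix a test $g$ and write $Pg=m-h$ and $Qg=m+h$. Then $P'g=m-\theta h$ and $Q'g=m+\theta h$, and we may assume $h\ge0$.

Since $J$ is positive and concave, $1/J$ is convex. So $w(s):=1/J(m+s)+1/J(m-s)$ is even and convex, and hence nondecreasing on $[0,h]$. Therefore
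$$\Psi(Q'g)-\Psi(P'g)=\int_0^{\theta h}w(s)\,ds\le\theta\int_0^hw(s)\,ds\le\theta D(P,Q).$$

For the second bound, note that $\varepsilon P'\le Q'\le P'/\varepsilon$. The values of $\log\frac p{1-p}$ at $p=P'g$ and $p=Q'g$ thus differ by at most $2\log(1/\varepsilon)$. By (2), $\Psi'$ is at most twice the derivative of this function. $\blacksquare$

### A.3 Proof of Lemma 5

We use one classical result.

**Theorem 6 (Blackwell [Bla51, Theorem 10]; see also Section 2.3 of the arXiv version of [DRS22]).** *Let $P,Q$ be distributions on a finite set $\Sigma$, and let $\tilde P,\tilde Q$ be distributions on $\mathbb R$. Suppose that for each $g:\Sigma\to[0,1]$ there is a measurable $\tilde g:\mathbb R\to[0,1]$ with $\tilde P\tilde g\le Pg$ and $\tilde Q\tilde g\ge Qg$. Then a single channel from $\mathbb R$ to $\Sigma$ sends $\tilde P$ to $P$ and $\tilde Q$ to $Q$.*

*The noise.* Let $Z$ be the symmetric random variable with distribution function $F=\Psi^{-1}$. This is the standard construction of a log-concave law from a concave profile [Bob96]. Its density is $f=J\circ F$, so $f'/f=q\circ F$. Since $F(Z)$ is uniform and $R$ is symmetric, the score $-(f'/f)(Z)$ has the law of $R$. In particular, $f'$ is integrable.

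*The simulation.* Let $\mu=\max_iD(P_i,Q_i)$, which we may assume is finite. The definition of $D$ gives
$$Q_ig\le F(\Psi(P_ig)+\mu).$$
By continuity this extends to all $g:\Sigma\to[0,1]$, with $\Psi(0)=-\infty$ and $\Psi(1)=\infty$. The test $\mathbf 1\{z>-\Psi(P_ig)\}$ has mean $P_ig$ under the law of $Z$, and mean $F(\Psi(P_ig)+\mu)$ under the law of $Z+\mu$. Theorem 6 therefore provides channels $K_i$ with
$$K_i(Z)\sim P_i,\qquad K_i(Z+\mu)\sim Q_i.$$

*The interpolation.* Take independent copies $Z_1,\dots,Z_d$ of $Z$. For $t\in[0,\mu]$, run the channels independently and set
$$Y_i=K_i(Z_i+t),\qquad R_i=-(f'/f)(Z_i),\qquad S_i=\mathbb E[R_i\mid Y_i].$$
The $S_i$ satisfy the hypotheses of Lemma 3, so $S:=\sum_iS_i\preceq\kappa R$.

Because $f'$ is integrable, $\Pr(Y_i=y)=\int K_i(y\mid z)f(z-t)\,dz$ is continuously differentiable in $t$. Its derivative is
$$\mathbb E[R_i\mathbf 1\{Y_i=y\}]=\mathbb E[S_i\mathbf 1\{Y_i=y\}].$$

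Now fix $g:\Sigma^d\to(0,1)$, write $Y=(Y_1,\dots,Y_d)$, and let $p=p(t)=\mathbb E\,g(Y)$. The product rule gives $p'=\mathbb E[g(Y)S]$. Taking $k=\kappa q(p)$, we obtain
$$p'=kp+\mathbb E[g(Y)(S-k)]\le kp+\pi_S(k)\le kp+\pi_{\kappa R}(k)=\kappa J(p),$$
where the last step is (1). Thus $(\Psi\circ p)'\le\kappa$, and so
$$\Psi(p(\mu))-\Psi(p(0))\le\kappa\mu.$$
Since $Y$ has law $\bigotimes_iP_i$ at $t=0$ and law $\bigotimes_iQ_i$ at $t=\mu$, taking the supremum over $g$ proves the lemma. $\blacksquare$

## Appendix B. Proof of achievability

As in [JKLM19], we add noise at the leaves and quantize BP. A second-moment computation in the style of [KS66, EKPS00] handles all $d$ at once. To reach the exponent $2$, we use a nonuniform quantizer whose error is controlled by a higher moment, an idea that goes back to Pierce [Pie70].

**Lemma 7.** *Let $M=10\cdot2^dd^3$ and $B=288(1+M)$. Suppose that $d\theta^2=1+\delta$ with $0<\delta\le1/10$, and that $L^2\ge B/\delta$. Put $\sigma=\sqrt{\delta/8}$. Then there are rules, constant on each level, for which every posterior mean $S_u=\mathbb E[X_u\mid Y_u]$ satisfies*
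$$\mathbb ES_u^2=\sigma^2,\qquad\mathbb E|S_u|^3\le M\sigma^3.\tag{4}$$

**Proof.** Each leaf sends its label, flipped with probability $(1-\sigma)/2$. Then $|S_u|=\sigma$, so (4) holds.

Consider a vertex $u$ with label $X$, whose children have messages $Y_i$ and posterior means $S_i$ satisfying (4). Bayes' rule gives
$$\Pr(Y_i=y\mid X)=\Pr(Y_i=y)\,\big(1+\theta XS_i(y)\big).\tag{5}$$
The $Y_i$ are independent given $X$, so
$$\hat S:=\mathbb E[X\mid Y_1,\dots,Y_d]=\tanh\Big(\sum_i\operatorname{artanh}(\theta S_i)\Big).$$

*Second moment.* By (5), $\mathbb E[S_i\mid X]=\theta\sigma^2X$. Hence $T=\sum_iS_i$ satisfies
$$\mathbb E[\hat ST]=\mathbb E[XT]=d\theta\sigma^2,\qquad\mathbb ET^2=d\sigma^2+d(d-1)\theta^2\sigma^4\le d\sigma^2(1+2\sigma^2).$$
By Cauchy-Schwarz,
$$\mathbb E\hat S^2\ge\frac{1+\delta}{1+\delta/4}\,\sigma^2\ge(1+\delta/2)\,\sigma^2.\tag{6}$$

*Third moment.* Since $\tanh$ is subadditive on $[0,\infty)$, we have $|\hat S|\le\theta\sum_i|S_i|$. By (5), the joint law of the $Y_i$ is at most $2^d$ times the product of its marginals. So $\mathbb E|S_iS_jS_k|\le2^d\sigma^3$ unless $i=j=k$. Also $d\theta^3=(1+\delta)^{3/2}/\sqrt d\le0.9$. Expanding the cube gives
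$$\mathbb E|\hat S|^3\le0.9M\sigma^3+2^dd^3\sigma^3=M\sigma^3.\tag{7}$$

*Quantization.* Let $m=\lfloor L/2\rfloor\ge L/3$, and define $W\in(0,1]$ by $|\hat S|=\sigma(W^{-2}-1)$. Let $Y'$ record whether $\hat S\ge0$, together with the integer $\lceil mW\rceil$. This uses at most $L$ symbols.

Rounding $W$ up to $\lceil mW\rceil/m$ changes $\sigma(W^{-2}-1)$ by at most $2\sigma W^{-3}/m$. The posterior mean $S'=\mathbb E[X\mid Y']=\mathbb E[\hat S\mid Y']$ is the best mean-square estimate of $\hat S$ from $Y'$. Hence, by (7),
$$\mathbb E\hat S^2-\mathbb ES'^2=\mathbb E(\hat S-S')^2\le\frac{4\sigma^2}{m^2}\,\mathbb E\Big(1+\frac{|\hat S|}\sigma\Big)^3\le\frac{16(1+M)\sigma^2}{m^2}\le\frac{\delta\sigma^2}2.$$
Together with (6), this gives $\mathbb ES'^2\ge\sigma^2$.

Finally, let $Y_u$ be a uniformly random symbol with probability $s$, and $Y'$ otherwise. The quantity $\mathbb ES_u^2$ is continuous in $s$, is at least $\sigma^2$ at $s=0$, and vanishes at $s=1$. Choose $s$ so that it equals $\sigma^2$. Since $S_u=\mathbb E[\hat S\mid Y_u]$, Jensen's inequality and (7) give the third-moment bound in (4). The same choices work at every vertex of the level. $\blacksquare$

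**Proof of the upper bound in Theorem 2.** If $L^2\ge10B$, apply Lemma 7 with $\delta=B/L^2$ and $\theta=\sqrt{(1+\delta)/d}$. At every depth,
$$\mathrm{TV}(P_\rho^+,P_\rho^-)=\mathbb E|S_\rho|\ge\mathbb ES_\rho^2=\sigma^2.$$
Reconstruction therefore succeeds, and
$$\varepsilon_c-\varepsilon(L)\le\frac{\sqrt{1+\delta}-1}{2\sqrt d}\le\frac B{L^2}.$$
If $L^2<10B$, then $\varepsilon_c-\varepsilon(L)\le1/2\le5B/L^2$. So $A_d=5B$ works for all $L\ge2$. $\blacksquare$
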